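\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmexact}{Theorem~\ref{thm:exact}}
\newtheorem*{thmlower}{Theorem~\ref{thm:lower}}
\newtheorem*{corsimon}{Corollary~\ref{cor:simon}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sd}{sd}
\newcommand{\sm}{\setminus}

\title{Completing shellings in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

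\begin{document}
\begin{abstract}
Oh (2026) proved that $d-2$ new vertices suffice to grow a pure $d$-dimensional $k$-decomposable complex on $n$ vertices into the $d$-skeleton of a simplex through $k$-decomposable complexes. We show that $\min\{k(c-2),\,c^2\ln n\}$ new vertices suffice, where $c=n-d-1\geq 2$ is the codimension. For each fixed $k$ this determines the optimal number up to a constant factor whenever $d\geq 3$ and $c\geq 12$. For a shellable complex, we express the exact number through the collapsibility number of the Alexander dual, and we show that it is unbounded already in codimension three. This decides Simon's conjecture for all but finitely many pairs $(n,d)$. It also gives $2$-Leray complexes of arbitrarily large collapsibility number, answering a question of Matou\v{s}ek and Tancer.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{shelling} of a pure $d$-dimensional simplicial complex lists its facets so that each one meets the union of the earlier ones in a pure complex of dimension $d-1$. A shellable complex is \emph{extendably shellable} if every partial shelling can be continued to a full one. Let $S_{d,n}$ be the $d$-skeleton of the simplex on $n$ vertices. It contains every $d$-dimensional complex on those vertices, so the following conjecture says that every shelling can be completed.

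\begin{conjecture}[Simon \cite{s94}]
$S_{d,n}$ is extendably shellable for all $n$ and $d$.
\end{conjecture}

This holds for $d\leq 2$ \cite{be94} and for $n\leq d+3$ \cite{bpz19,cdgs20,d21}. Benedetti and Bolognini \cite{bb21} refuted a strengthening of it. Bolognini and Sentinelli \cite{bs26} then refuted the conjecture itself, with a counterexample on $d+13$ vertices for each $d\geq 3$. In terms of the \emph{codimension}
\[
c:=n-d-1,
\]
the conjecture is true for $c\leq 2$, and the known counterexamples have $c\geq 12$.

The failure can be measured by the number of new vertices needed for a completion. Recall that $k$-decomposability \cite{pb80} ranges from vertex decomposability ($k=0$) to shellability ($k=d$). We say that $\Delta$ \emph{extends $k$-decomposably} to $\Delta'$ if the missing facets of $\Delta'$ can be added one by one with every intermediate complex $k$-decomposable. For $k=d$ we say \emph{shellably}. Let $e_k(n,d)$ be the least $m$ such that every pure $d$-dimensional $k$-decomposable complex on $n$ vertices extends $k$-decomposably to $S_{d,n+m}$, and put $e(n,d):=e_d(n,d)$. Coleman, Dochtermann, Geist and Oh \cite{cdgo22} proved that $e_0(n,d)=0$. The best general bound is the following, whose case $k=1$ is from \cite{ghk25}.

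\begin{theorem}[Oh \cite{oh26}]
\label{thm:oh}
For $d\geq 2$ and $k\geq 1$ we have $e_k(n,d)\leq d-2$, with equality when $n=8(d-1)$.
\end{theorem}

The extremal examples have codimension $7d-9$. Our first result shows that far fewer vertices are needed when the codimension is small.

\begin{thmmain}
Let $\Delta$ be a pure $d$-dimensional $k$-decomposable complex on $n$ vertices, of codimension $c\geq 2$. Then $\Delta$ extends $k$-decomposably to $S_{d,n+m}$, where
\[
m=\min\bigl\{k(c-2),\ \lfloor c^2\ln n\rfloor\bigr\}.
\]
\end{thmmain}

So in fixed codimension the linear bound $d-2$ becomes logarithmic, and it becomes constant if $k$ is fixed too. The first term vanishes in the two known cases $k=0$ and $c=2$, both of which enter the proof. With Theorem~\ref{thm:oh} and a variation of its examples (Proposition~\ref{prop:linear}), we get
\[
\min\{d-2,\ \lfloor (c-5)/7\rfloor\}\ \leq\ e_k(n,d)\ \leq\ \min\{d-2,\ k(c-2)\}
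\]
for all $k\geq 1$ and $c,d\geq 2$. Thus for fixed $k\geq 1$, the order of $e_k(n,d)$ is $\min\{d,c\}$ throughout the range $d\geq 3$, $c\geq 12$.

For shellability we find the exact number of new vertices that a given complex needs. Here $\col$ is Wegner's collapsibility number \cite{w75} and $\Delta^\vee$ is the Alexander dual.

\begin{thmexact}
Let $\Delta$ be a pure $d$-dimensional shellable complex on $n$ vertices, of codimension $c$, and let $m\geq 0$. Then $\Delta$ extends shellably to $S_{d,n+m}$ if and only if $\col(\Delta^\vee)\leq c+m$.
\end{thmexact}

One might hope for a bound in terms of $c$ alone. There is none, even for $c=3$.

\begin{thmlower}
If $n\geq d+4$ and $d\geq 6$, then $e(n,d)\geq\lfloor\log_3\log_6 d\rfloor-1$. If $n\geq d+4$ and $d\geq 65556$, then $e(n,d)\geq 1$.
\end{thmlower}

\begin{corsimon}
Let $n\geq 65568$. Then $S_{d,n}$ is extendably shellable if and only if $d\leq 2$ or $d\geq n-3$.
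\end{corsimon}

Matou\v{s}ek and Tancer \cite{mt09} found $2r$-Leray complexes of collapsibility number $3r$, and asked whether the collapsibility number is bounded by a function of the Leray number. Our examples show that it is not (Corollary~\ref{cor:leray}).

We do not determine the exact growth of $e(n,d)$. For fixed $c\geq 3$ we show that it lies between $\Omega(\log\log n)$ and $O(\log n/\log\log n)$ (Theorem~\ref{thm:sublog}). We do prove that $\log\log n$ is the exact order of the number of new vertices needed to gain a first new face on the old vertices (Theorem~\ref{thm:first}). This is the obstruction used in \cite{bs26,oh26} and here, so a larger lower bound would need an obstruction of another kind.

As in \cite{ghk25,oh26}, the proof of Theorem~\ref{thm:main} cones the complex and finishes with \cite{cdgo22}. The new point is that in small codimension the coned complex is already vertex decomposable, with no enlargement of the base. For Theorem~\ref{thm:lower} we work in the Alexander dual. We arrange many copies of a complex so that each facet of each copy is joined to a whole other copy. This makes the smallest free face larger without raising the codimension.

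Section~\ref{sec:prelim} sets up the correspondence between shelling steps and collapses. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:exact}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:fixed} the finer estimates in fixed codimension.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic terminology}
Every complex $\Gamma$ comes with a finite ground set $V$, whose elements need not be vertices. The void complex $\emptyset$ differs from the simplex $2^\emptyset=\{\emptyset\}$. For $G,W\subseteq V$ we set
\begin{align*}
\lk_G\Gamma&:=\{F\subseteq V\sm G: F\cup G\in\Gamma\}&&\text{on }V\sm G,\\
\del_G\Gamma&:=\{F\in\Gamma: G\not\subseteq F\}&&\text{on }V,\\
\Gamma|_W&:=\{F\in\Gamma:F\subseteq W\}&&\text{on }W.
\end{align*}
These are the \emph{link}, the \emph{deletion} and the \emph{restriction}. We abbreviate $\Gamma|_{V\sm\{v\}}$ to $\Gamma-v$. The faces of dimension at most $t$ form $\skel_t\Gamma$. The join is written $*$, and $\Gamma*A:=\Gamma*2^A$ for a set $A$ disjoint from $V$. For $R\subseteq T$ we put $[R,T]:=\{F:R\subseteq F\subseteq T\}$.

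\begin{definition}[\cite{pb80}]
A pure complex $\Delta$ is \emph{$k$-decomposable} if it is a simplex or has a \emph{shedding face}. This is a nonempty face $G$ with $|G|\leq k+1$ such that $\del_G\Delta$ is pure of the same dimension as $\Delta$, and both $\del_G\Delta$ and $\lk_G\Delta$ are $k$-decomposable.
\end{definition}

Such complexes are shellable, and skeleta of simplices are vertex decomposable \cite{pb80}. A $(d+1)$-set can be appended to a shelling of a pure $d$-dimensional complex $\Delta$ exactly when it contains a unique minimal nonface of $\Delta$. We call this a \emph{shelling step}.

\subsection{Combinatorial tools}
We use the following known results.

\begin{lemma}[{\cite[Sections 2.3 and 4.1]{oh26}}]
\label{lem:oh}
Let $\Delta$ be a pure $d$-dimensional complex on $V$.
\begin{enumerate}
\item If $\Delta$ is $k$-decomposable and $A$ is disjoint from $V$, then $\Delta$ extends $k$-decomposably to $\skel_d(\Delta*A)$.
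\item If a $(d+1)$-set $F\subseteq V$ contains two distinct minimal nonfaces of $\Delta$, then $\Delta\cup 2^F$ is not shellable.
\end{enumerate}
\end{lemma}

\begin{theorem}[\cite{cdgo22}]
\label{thm:cdgo}
Let $\Delta$ be a pure $d$-dimensional complex with $n$ vertices.
\begin{enumerate}
\item If $\Delta$ is vertex decomposable, then it extends $0$-decomposably to $S_{d,n}$.
\item If $\Delta$ is shellable and $n\leq d+3$, then $\Delta$ is vertex decomposable.
\end{enumerate}
\end{theorem}

\subsection{Collapses and duality}
A face $\sigma$ of a complex $K$ is \emph{free} if it lies in a unique facet $\tau$. When $|\sigma|\leq r$, the removal of $[\sigma,\tau]$ is an \emph{$r$-collapse} \cite{w75}. Equivalently, an $r$-collapse is the passage to a subcomplex whose complement in $K$ is an interval $[\sigma,\tau]$ with $|\sigma|\leq r$. The least $r$ such that $r$-collapses reduce $K$ to the void complex is $\col(K)$. The complex $K$ is \emph{$r$-Leray} if all its restrictions have zero reduced rational homology in degrees $\geq r$.

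\begin{definition}
A complex $K$ on $V$ is \emph{$r$-reachable} if it can be obtained from $2^V$ by $r$-collapses. It is \emph{$r$-stuck} if it is nonvoid and has no free face of cardinality at most $r$.
\end{definition}

Both properties pass from $K$ to $K*A$.

\begin{example}
\label{ex:triangle}
The void complex is $0$-reachable, and a simplex is $1$-reachable on any ground set. The boundary of a triangle is $3$-reachable and $1$-stuck.
\end{example}

The \emph{Alexander dual} of $\Gamma$ is $\Gamma^\vee:=\{\sigma\subseteq V:V\sm\sigma\notin\Gamma\}$. Its facets are the complements of the minimal nonfaces of $\Gamma$. Hence $\sigma$ is free in $\Gamma^\vee$ if and only if $T:=V\sm\sigma$ contains a unique minimal nonface $R$ of $\Gamma$. The collapse at $\sigma$ then replaces $\Gamma$ by $\Gamma\cup 2^T=\Gamma\sqcup[R,T]$. For shelling steps, forms of this correspondence appear in \cite{bpz19,d21}; see \cite{bf20} for the connection with Wegner's collapses.

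\begin{lemma}
\label{lem:interval}
Suppose that $\skel_d\Gamma$ is void, or is pure, $d$-dimensional and shellable. Let $T$ contain a unique minimal nonface $R$ of $\Gamma$, with $|T|\geq d+1$. Then $\skel_d(\Gamma\cup 2^T)$ is obtained from $\skel_d\Gamma$ by shelling steps.
\end{lemma}
\begin{proof}
If $|R|>d+1$, the skeleton does not change. Otherwise the new faces are the sets $R\cup H$ with $H\in\skel_{d-|R|}2^{T\sm R}$. Take a shelling $H_1,\dots,H_q$ of this last complex, and let $R_i$ be the unique minimal new face of $H_i$. If we add $R\cup H_1,\dots,R\cup H_q$ in order, then $R\cup R_i$ is the unique minimal new face of $R\cup H_i$.
\end{proof}

Let $|V|=c+d+1$. The dual of a pure $d$-dimensional shellable complex on $V$ is $c$-reachable. Conversely, if $K\neq 2^V$ is $c$-reachable, then $\skel_d(K^\vee)$ is pure, $d$-dimensional and shellable by Lemma~\ref{lem:interval}.

\begin{lemma}
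\label{lem:reach}
Let $c\geq 1$, and let $K$ be a $c$-reachable complex on $n\geq 1$ elements. Then
\begin{enumerate}
\item all links and restrictions of $K$ are $c$-reachable,
\item every minimal nonface of $K$ has at most $c$ elements,
\item $K$ has at most $n^c$ facets, and
\item $K$ is $(c-1)$-Leray.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a collapse $[\sigma,\tau]$ in a sequence leading from $2^V$ to $K$. From the restriction to $W$ it removes nothing or $[\sigma,\tau\cap W]$. From the link of $\rho$ it removes nothing or $[\sigma\sm\rho,\tau\sm\rho]$. This gives (1). Every nonface of $K$ contains one of the removed sets $\sigma$, which gives (2).

The collapse destroys one facet and creates at most $|\sigma|$, and no $\sigma$ is used twice. So $K$ has at most $1+\sum_{i=2}^c(i-1)\binom ni$ facets. This is at most $n^c$, because $\sum_{i=2}^c(i-1)/i!<1$.

Finally, the collapse is a homotopy equivalence, or removes a single facet of dimension at most $c-1$, or leaves the void complex. None of these creates homology in degrees $\geq c-1$. Together with (1), this gives (4).
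\end{proof}

The next lemma is the analogue for reachability of Tancer's deletion--link bound for collapsibility \cite{t11}.

\begin{lemma}
\label{lem:branch}
If $K-v$ is $r$-reachable and $\lk_vK$ is $(r-1)$-reachable, then $K$ is $r$-reachable.
\end{lemma}
\begin{proof}
Starting from $2^V$, remove $[\sigma\cup\{v\},\tau\cup\{v\}]$ for each collapse $[\sigma,\tau]$ leading to $\lk_vK$. This leaves $K\cup 2^{V\sm\{v\}}$. Then perform the collapses leading to $K-v$. Every intermediate family is the union of $K$ with a complex, so each step is an $r$-collapse.
\end{proof}

\section{Main result}
\label{sec:main}

\subsection{Decompositions of bounded codimension}
Our inductions pass through complexes that are not pure. We therefore use the following variant of $k$-decomposability, in the spirit of the decision trees of \cite{j05}.

\begin{definition}
\label{def:kr}
Let $k\geq 0$ and $r\in\mathbb Z$. A complex $\Gamma$ on $V$ is \emph{$(k,r)$-decomposable} if one of the following holds:
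\begin{enumerate}
\item $\Gamma$ is void, or $\Gamma=2^F$ with $|V\sm F|\leq r$;
\item $\Gamma$ has a nonempty face $G$ with $|G|\leq k+1$ such that $\del_G\Gamma$ and $\lk_G\Gamma$ are $(k,r)$-decomposable.
\end{enumerate}
\end{definition}

Four facts follow at once by induction on the number of faces. The property is preserved when $r$ increases. It passes from $\Gamma$ to $\Gamma*A$. Adding a nonvertex to the ground set turns a $(k,r)$-decomposable complex into a $(k,r+1)$-decomposable one. Every complex on $V$ is $(0,|V|)$-decomposable.

\begin{lemma}
\label{lem:skel}
Let $\Gamma$ be a nonvoid complex on $n$ elements and let $0\leq r\leq n$. Then $\Gamma$ is $(k,r)$-decomposable if and only if $\skel_{n-r-1}\Gamma$ is pure of dimension $n-r-1$ and $k$-decomposable.
\end{lemma}
\begin{proof}
Put $t:=n-r$ and $\Sigma:=\skel_{t-1}\Gamma$. Both conditions hold if $t=0$, so let $t\geq 1$. We induct on the number of faces. For a nonempty face $G$ with $|G|\leq t$ we have
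\begin{equation}
\label{eq:skel}
\del_G\Sigma=\skel_{t-1}(\del_G\Gamma),\qquad \lk_G\Sigma=\skel_{t-|G|-1}(\lk_G\Gamma).
\end{equation}

Suppose $\Gamma$ is $(k,r)$-decomposable. If $\Gamma=2^F$ with $|F|\geq t$, then $\Sigma$ is a skeleton of a simplex and we are done. Otherwise take $G$ as in Definition~\ref{def:kr}. If $|G|>t$, then $\Sigma=\skel_{t-1}(\del_G\Gamma)$ and induction applies. If $|G|\leq t$, then \eqref{eq:skel} and induction show that $\Sigma$ is pure of dimension $t-1$ with shedding face $G$.

Conversely, suppose $\Sigma$ is pure of dimension $t-1$ and $k$-decomposable. If $\Sigma$ is a simplex, then $\Gamma=\Sigma$ and we are done. Otherwise apply \eqref{eq:skel} and induction to a shedding face of $\Sigma$.
\end{proof}

For $S\subseteq G\subseteq V$, define a complex on $V\sm G$ by
\[
\Gamma_{G,S}:=\{F\subseteq V\sm G:F\cup S\in\Gamma\}.
\]

\begin{lemma}
\label{lem:split}
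Let $G\subseteq V$. If $\Gamma_{G,S}$ is $(0,r-|G\sm S|)$-decomposable for every $S\subseteq G$, then $\Gamma$ is $(0,r)$-decomposable.
\end{lemma}
\begin{proof}
For $G=\{v\}$, the hypothesis says that $\lk_v\Gamma$ is $(0,r)$-decomposable and $\Gamma-v$ is $(0,r-1)$-decomposable. Then $\del_v\Gamma$ is $(0,r)$-decomposable, and hence so is $\Gamma$. The general case follows by induction on $|G|$.
\end{proof}

The key point is that splitting along a nonface lowers $r$.

\begin{lemma}
\label{lem:minor}
Let $\Gamma$ be $(k,r)$-decomposable and let $S\subseteq G\subseteq V$. Then $\Gamma_{G,S}$ is $(k,r)$-decomposable. If $G\notin\Gamma$, then it is $(k,r-1)$-decomposable.
\end{lemma}
\begin{proof}
We induct on the number of faces, the void case being clear. If $\Gamma=2^F$ with $|V\sm F|\leq r$, then $\Gamma_{G,S}$ is void or equals $2^{F\sm G}$. This simplex omits $|V\sm(F\cup G)|\leq r$ elements of its ground set, and at most $r-1$ if $G\not\subseteq F$.

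Otherwise let $H$ be a face as in Definition~\ref{def:kr}(2). Note that $G\notin\Gamma$ implies $G\notin\del_H\Gamma$ and $G\sm H\notin\lk_H\Gamma$. If $H\cap G\not\subseteq S$, then $\Gamma_{G,S}=(\del_H\Gamma)_{G,S}$ and induction applies. If $H\cap G\subseteq S$, put $H':=H\sm G$. Then
\[
\del_{H'}\Gamma_{G,S}=(\del_H\Gamma)_{G,S},\qquad \lk_{H'}\Gamma_{G,S}=(\lk_H\Gamma)_{G\sm H,\,S\sm H},
\]
and both complexes satisfy the conclusion by induction. If $H'$ is empty or is a nonface of $\Gamma_{G,S}$, then $\Gamma_{G,S}$ equals one of them. Otherwise Definition~\ref{def:kr}(2) applies with the face $H'$.
\end{proof}

\begin{proposition}
\label{prop:k}
For $r\geq 2$, every $(k,r)$-decomposable complex $\Gamma$ is $(0,r+k(r-2))$-decomposable.
\end{proposition}
\begin{proof}
Put $f(r):=r+k(r-2)$, so that $f(r)=f(r-1)+k+1$. We induct on $r$, and then on $n=|V|$. We may assume that $\Gamma$ is nonvoid and $n>r$. If $r=2$, then $\skel_{n-3}\Gamma$ is shellable of dimension $n-3$ by Lemma~\ref{lem:skel}. It is vertex decomposable by Theorem~\ref{thm:cdgo}(2), so $\Gamma$ is $(0,2)$-decomposable.

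Let $r\geq 3$. Case (1) of Definition~\ref{def:kr} is clear, so take $G$ as in case (2). The complex $\Gamma_{G,G}=\lk_G\Gamma$ has a smaller ground set, so it is $(0,f(r))$-decomposable. For $S\subsetneq G$ we have $\Gamma_{G,S}=(\del_G\Gamma)_{G,S}$. As $G$ is a nonface of $\del_G\Gamma$, this complex is $(k,r-1)$-decomposable by Lemma~\ref{lem:minor}, and hence $(0,f(r-1))$-decomposable. Since $f(r-1)\leq f(r)-|G\sm S|$, Lemma~\ref{lem:split} finishes the proof.
\end{proof}

The second bound comes from a greedy choice, of the kind Ehrenfeucht and Haussler \cite{eh89} used to build decision trees of small rank.

\begin{proposition}
\label{prop:log}
Let $c,N\geq 1$. Suppose that $\Gamma$ has at most $N$ minimal nonfaces and that each facet omits at most $c$ elements of $V$. Then $\Gamma$ is $(0,1+\lfloor c\ln N\rfloor)$-decomposable.
\end{proposition}
\begin{proof}
We induct on $|V|$. We may assume that $\Gamma$ is neither void nor $2^V$, and that it has exactly $N$ minimal nonfaces. Each of them meets the complement of a fixed facet, so some element $v$ lies in at least $N/c$ of them. The facets of $\lk_v\Gamma$ and of $\Gamma-v$ omit at most $c$ elements of $V\sm\{v\}$.

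Every minimal nonface of $\lk_v\Gamma$ has the form $R\sm\{v\}$ for a minimal nonface $R$ of $\Gamma$. So $\lk_v\Gamma$ is $(0,1+\lfloor c\ln N\rfloor)$-decomposable. The complex $\Gamma-v$ has $N'\leq(1-1/c)N$ minimal nonfaces. Either $N'=0$ and it is the full simplex, or $c\ln N'\leq c\ln N-1$. In both cases it is $(0,\lfloor c\ln N\rfloor)$-decomposable. Now apply Lemma~\ref{lem:split} with $G=\{v\}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}
\label{thm:main}
Let $\Delta$ be a pure $d$-dimensional $k$-decomposable complex on $n$ vertices, of codimension $c\geq 2$. Then $\Delta$ extends $k$-decomposably to $S_{d,n+m}$, where $m=\min\{k(c-2),\lfloor c^2\ln n\rfloor\}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:skel}, $\Delta$ is $(k,c)$-decomposable. By Lemma~\ref{lem:reach}(3) applied to $\Delta^\vee$, it has at most $n^c$ minimal nonfaces. Propositions~\ref{prop:k} and~\ref{prop:log} therefore show that $\Delta$ is $(0,c+m)$-decomposable.

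Let $A$ be a set of $m$ new vertices. Then $\Delta*A$ is $(0,c+m)$-decomposable on $n+m$ elements. Since $(n+m)-(c+m)-1=d$, Lemma~\ref{lem:skel} shows that $\skel_d(\Delta*A)$ is vertex decomposable. Extend $\Delta$ to this complex by Lemma~\ref{lem:oh}(1), and then to $S_{d,n+m}$ by Theorem~\ref{thm:cdgo}(1).
\end{proof}

\begin{example}
Let $n=d+4$. A $1$-decomposable complex needs at most one new vertex, and a shellable complex needs at most $9\ln(d+4)$. Theorem~\ref{thm:oh} gives $d-2$ in both cases.
\end{example}

\subsection{The exact number for a shellable complex}

\begin{theorem}
\label{thm:exact}
Let $\Delta$ be a pure $d$-dimensional shellable complex on $n$ vertices, of codimension $c$, and let $m\geq 0$. Then $\Delta$ extends shellably to $S_{d,n+m}$ if and only if $\col(\Delta^\vee)\leq c+m$.
\end{theorem}
\begin{proof}
Let $V$ be the vertex set of $\Delta$ and let $A$ be a set of $m$ new vertices.

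Suppose the extension exists, and follow the restriction of the current complex to $V$. By Lemma~\ref{lem:oh}(2), each added facet $F$ contains a unique minimal nonface $R$ of the current complex. If $R\not\subseteq V$, the restriction does not change. Otherwise it gains $[R,F\cap V]$. As $|V\sm F|\leq c+m$, this is a $(c+m)$-collapse of its dual. So $(c+m)$-collapses reduce $\Delta^\vee$ to $S_{d,n}^\vee$. The faces of the latter have fewer than $c$ elements and can be removed one by one, in order of decreasing size.

Conversely, suppose $\col(\Delta^\vee)\leq c+m$. Then there is a chain $\Delta=\Gamma_0\subset\dots\subset\Gamma_q=2^V$ with $\Gamma_i=\Gamma_{i-1}\cup 2^{T_i}$, where $|T_i|\geq d+1-m$ and $T_i$ contains a unique minimal nonface of $\Gamma_{i-1}$. Extend $\Delta$ to $\skel_d(\Gamma_0*A)$ by Lemma~\ref{lem:oh}(1). Lemma~\ref{lem:interval}, applied to $\Gamma_{i-1}*A$ and $T_i\cup A$, extends $\skel_d(\Gamma_{i-1}*A)$ to $\skel_d(\Gamma_i*A)$. The last of these complexes is $S_{d,n+m}$.
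\end{proof}

\section{The number of new vertices is unbounded in codimension three}
\label{sec:lower}

\subsection{An obstruction to gaining a face}
The following lemma restates the obstruction of \cite{bs26,oh26} in terms of the dual. The size of a smallest free face is also the lower bound on collapsibility used in \cite{mt09}.

\begin{lemma}
\label{lem:stuck}
Let $\Gamma$ be a complex on a set $V$ of $n=c+d+1$ elements, and let $m\geq 0$. Suppose that $\Delta:=\skel_d\Gamma$ is pure, $d$-dimensional and shellable, and that $\Gamma^\vee$ is $(c+m)$-stuck. Then $\Delta$ has vertex set $V$, it differs from $S_{d,n}$, and extending it shellably with at most $m$ new vertices never creates a new face inside $V$.
\end{lemma}
\begin{proof}
The hypothesis on $\Gamma^\vee$ says that $\Gamma$ has a nonface, and that every nonface with at least $d+1-m$ elements contains two minimal nonfaces. So all minimal nonfaces of $\Gamma$ have at most $d$ elements. They are therefore minimal nonfaces of $\Delta$, and $\Delta\neq S_{d,n}$. If $v\in V$ were not a vertex, then for a facet $F$ of $\Delta$ the set $F\cup\{v\}$ would contain only one minimal nonface of $\Gamma$, which is impossible.

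Suppose $F$ is the first added facet that creates a new face inside $V$. Then $F\cap V$ is a nonface of $\Gamma$ with at least $d+1-m$ elements. Hence $F$ contains two minimal nonfaces of the current complex, contradicting Lemma~\ref{lem:oh}(2).
\end{proof}

\subsection{The relay of a complex}
A subset $D$ of a finite abelian group $Z$ is a \emph{Sidon set} if the differences $s-s'$ of distinct elements of $D$ are pairwise distinct. Then $h+D$ and $h'+D$ share at most one element whenever $h\neq h'$. Standard examples are $\{0,1,3,9\}\subseteq\mathbb Z/13$ and, for an odd prime $p$, the parabola $\{(x,x^2)\}\subseteq\mathbb F_p^2$ (compare \cite{et41}).

\begin{definition}
\label{def:relay}
Let $K$ be a complex on $U$ with $N\geq 1$ facets. Let $D\subseteq Z$ be a Sidon set of $N+1$ elements containing $0$, and index the facets as $\tau_s$ with $s\in D\sm\{0\}$. For $z\in Z$, let $K_z$ be the copy of $K$ on $U_z:=U\times\{z\}$, and put
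\[
W_z:=\bigcup_{s\in D\sm\{0\}}\tau_s\times\{z-s\}.
\]
The \emph{relay} of $K$ is the complex $K^\circ:=\bigcup_{z\in Z}K_z*W_z$ on $U\times Z$.
\end{definition}

Thus the facet $\tau_s$ of the copy $K_z$ is joined to the whole copy $K_{z+s}$. The relay has at most $N|Z|$ facets. Write $B_z:=U_z\cup W_z$. The definition shows that
\begin{equation}
\label{eq:trace}
B_{z'}\cap U_z\text{ is a face of }K_z\text{ whenever }z'\neq z.
\end{equation}
In particular, $K^\circ|_{U_z}=K_z$.

\begin{lemma}
\label{lem:relaystuck}
If $K$ is $r$-stuck with $r\geq 0$, then $K^\circ$ is $(r+1)$-stuck.
\end{lemma}
\begin{proof}
Let $\sigma\in K_z*W_z$ with $|\sigma|\leq r+1$. Suppose first that $|\sigma\cap U_z|\leq r$. Then $\sigma\cap U_z$ lies in two distinct facets $\tau,\tau'$ of $K_z$. So $\sigma$ lies in the faces $\tau\cup W_z$ and $\tau'\cup W_z$. Their union is a nonface because $K^\circ|_{U_z}=K_z$, so $\sigma$ is not free.

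Otherwise $\sigma\subseteq U_z$. Then $\sigma\subseteq\tau_s\times\{z\}\subseteq W_{z+s}$ for some $s\neq 0$. Since $\sigma\cap U_{z+s}=\emptyset$, the first case applies with $z+s$ in place of $z$.
\end{proof}

\begin{lemma}
\label{lem:relayreach}
If $K$ is $3$-reachable, then so is $K^\circ$.
\end{lemma}
\begin{proof}
We first show that $M:=\bigcup_z 2^{B_z}$ is $3$-reachable. An element of $U_h$ can lie in $B_z$ only if $z\in h+D$. By the Sidon property, two elements $v,w$ of different copies lie in at most one common $B_z$. Hence $\lk_{\{v,w\}}M$ is void or a simplex.

Fix $v\in U_h$. We claim that every restriction $L$ of $\lk_vM$ is $2$-reachable, and we induct on the size of its ground set. If that ground set lies in $U_h$, then $L$ is the full simplex. Otherwise it contains some $w\notin U_h$. Then $\lk_wL$ is void or a simplex, hence $1$-reachable, and Lemma~\ref{lem:branch} proves the claim. A second induction with Lemma~\ref{lem:branch} now shows that every restriction of $M$, including $M$ itself, is $3$-reachable.

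It remains to pass from $M$ to $K^\circ$. Consider a complex $\bigcup_zL_z*W_z$ with $K_z\subseteq L_z\subseteq 2^{U_z}$ for all $z$. Let $[\sigma,\tau]$ be a $3$-collapse of one $L_z$ whose result still contains $K_z$. Then $\sigma\notin K_z$, so by \eqref{eq:trace} it lies in no $B_{z'}$ with $z'\neq z$. Performing this collapse on $L_z$ therefore removes exactly $[\sigma,\tau\cup W_z]$ from the union, which is again a $3$-collapse. Reducing each $2^{U_z}$ to $K_z$ in turn takes $M$ to $K^\circ$.
\end{proof}

\begin{proposition}
\label{prop:examples}
For each $r\geq 1$ there is a $3$-reachable $r$-stuck complex on at most $6^{3^{r-1}}$ elements. For $r=3$ there is one on $65559$ elements.
\end{proposition}
\begin{proof}
We construct such complexes on $n_r$ elements with at most $n_r$ facets, starting from Example~\ref{ex:triangle} with $n_1=3$. Given the complex for $r$, choose a prime $p$ with $n_r<p<2n_r$ and form the relay using a subset of the parabola in $\mathbb F_p^2$. By Lemmas~\ref{lem:relaystuck} and~\ref{lem:relayreach} this is a complex for $r+1$, with $n_{r+1}=n_rp^2$. Hence $2n_{r+1}\leq(2n_r)^3$, and so $2n_r\leq 6^{3^{r-1}}$.

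Using $\mathbb Z/13$ in the first step and $p=41$ in the second gives $n_2=39$ and $n_3=39\cdot 41^2=65559$.
\end{proof}

With Lemma~\ref{lem:reach}(4), this answers the question from \cite{mt09}.

\begin{corollary}
\label{cor:leray}
For every $r$ there is a $2$-Leray complex $K$ with $\col(K)>r$.
\end{corollary}

\subsection{Lower bounds}

\begin{theorem}
\label{thm:lower}
If $n\geq d+4$ and $d\geq 6$, then $e(n,d)\geq\lfloor\log_3\log_6 d\rfloor-1$. If $n\geq d+4$ and $d\geq 65556$, then $e(n,d)\geq 1$.
\end{theorem}
\begin{proof}
Let $r\geq 3$, and let $K$ be a $3$-reachable $r$-stuck complex on a set $U$ with $|U|\leq d+3$. We show that $e(n,d)\geq r-2$. Both statements then follow from Proposition~\ref{prop:examples}, the first being trivial when its right side is not positive.

Take a set $B$ of $c-2$ new elements and put $\partial B:=2^B\sm\{B\}$. We claim that $K*\partial B$ is $c$-reachable. The collapse at $B$ takes $2^{U\cup B}$ to $2^U*\partial B$. Then, for each collapse $[\sigma,\tau]$ leading to $K$, remove the intervals $[\sigma\cup\beta,\tau\cup\beta]$ with $\beta\in\partial B$, in order of decreasing $|\beta|$. These are $c$-collapses, since $|\beta|\leq c-3$.

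A free face of a join is a union of free faces of the two factors, and the free faces of $\partial B$ have $c-3$ elements. So $K*\partial B$ is $(c+r-3)$-stuck. Its ground set has $|U|+c-2\leq n$ elements. Joining with a simplex gives a $c$-reachable $(c+r-3)$-stuck complex $K'$ on exactly $n$ elements. By Lemmas~\ref{lem:interval} and~\ref{lem:stuck}, the $d$-skeleton of $(K')^\vee$ is shellable and cannot be completed with at most $r-3$ new vertices.
\end{proof}

For large codimension we adapt the examples of \cite{oh26}. Bolognini and Sentinelli \cite{bs26} found a pure $2$-dimensional complex $\Gamma_0$ on $[8]$ that contains every edge and has at most two triangles in any $4$-set. Given disjoint nonempty classes $C_1,\dots,C_8$, the \emph{inflation} of $\Gamma_0$ consists of the sets $F\subseteq\bigcup_iC_i$ with $\{i:F\cap C_i\neq\emptyset\}\in\Gamma_0$. Oh \cite[Sections 4.2 and 4.3]{oh26} proved that if $t\geq 3$ and all classes have $t-1$ elements, then the $t$-skeleton of the inflation is pure, $t$-dimensional and $1$-decomposable.

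\begin{proposition}
\label{prop:linear}
For $k\geq 1$ we have $e_k(n,d)\geq\min\{d-2,\lfloor(c-5)/7\rfloor\}$.
\end{proposition}
\begin{proof}
Put $t:=\min\{d,\lfloor(c+9)/7\rfloor\}$. We must show that $e_k(n,d)\geq t-2$, so we may assume $t\geq 3$. By Lemma~\ref{lem:skel}, the inflation with classes of size $t-1$ is $(1,7t-9)$-decomposable, and $7t-9\leq c$.

Suppose an inflation $\Gamma$ is $(1,r)$-decomposable, and $\Gamma'$ is obtained by adding an element $p'$ to the class of $p$. Then $\Gamma'-p'=\Gamma$ and $\lk_{p'}\Gamma'=(\lk_p\Gamma)*\{p\}$. Using Lemma~\ref{lem:minor} for the link, we see that $\Gamma'$ is $(1,r+1)$-decomposable. Repeating this gives a $(1,c)$-decomposable inflation $\Gamma$ on $c+t+1$ elements.

As in \cite{bs26,oh26}, every nonface $T$ of $\Gamma$ with $|T|\geq 4$ contains two minimal nonfaces. Indeed, all pairs are faces, so it suffices to find two nonfaces of size three in $T$. If $T$ meets exactly three classes, they exist because $T$ meets one class twice. If $T$ meets at least four classes, they exist because any $4$-subset of $[8]$ contains two triples not in $\Gamma_0$.

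So $\Gamma^\vee$ is $(c+t-3)$-stuck. For a set $B$ of $d-t$ new elements, $\Gamma*B$ is $(1,c)$-decomposable on $n$ elements, and its dual $\Gamma^\vee*B$ is $(c+t-3)$-stuck. By Lemmas~\ref{lem:skel} and~\ref{lem:stuck}, $\skel_d(\Gamma*B)$ is $1$-decomposable and cannot be completed with at most $t-3$ new vertices, even shellably.
\end{proof}

\begin{corollary}
\label{cor:simon}
Let $n\geq 65568$. Then $S_{d,n}$ is extendably shellable if and only if $d\leq 2$ or $d\geq n-3$.
\end{corollary}
\begin{proof}
The positive cases are in \cite{be94,bpz19,cdgs20,d21}. Let $d\geq 3$ and $c\geq 3$. If $c\geq 12$, then $e(n,d)\geq 1$ by Proposition~\ref{prop:linear}. If $c\leq 11$, then $d\geq 65556$ and Theorem~\ref{thm:lower} applies.
\end{proof}

The pairs left undecided all satisfy $3\leq d<65556$ and $d+4\leq n\leq d+12$. We have not tried to optimize the constant.

\section{Finer bounds in fixed codimension}
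\label{sec:fixed}

In this section $c\geq 3$ is fixed, and implied constants depend on $c$.

\subsection{Pulling back a complex}
Let $K$ be a complex on $V$ and let $\varphi\colon U\to 2^V$ be a map on a finite set $U$. For $\rho\subseteq U$ put $\varphi(\rho):=\bigcup_{u\in\rho}\varphi(u)$. The \emph{pullback} of $K$ is the complex $\varphi^*K:=\{\rho\subseteq U:\varphi(\rho)\in K\}$.

\begin{lemma}
\label{lem:pull}
A pullback of a $c$-reachable complex is $c$-reachable.
\end{lemma}
\begin{proof}
The pullback of $2^V$ is $2^U$, so it suffices to follow a single collapse $[\sigma,\tau]$. Put $U':=\{u:\varphi(u)\subseteq\tau\}$. The pullback loses exactly the sets in $2^{U'}\sm L$, where
\[
L:=\{\rho\subseteq U':\sigma\not\subseteq\varphi(\rho)\}.
\]
Any face containing a lost face is itself lost. So collapses taking $2^{U'}$ to $L$ can be performed in the pullback, and it is enough to show that $L$ is $|\sigma|$-reachable.

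We induct on $|U'|$. If no $\varphi(u)$ with $u\in U'$ meets $\sigma$, then $L$ is void or equals $2^{U'}$. Otherwise choose such a $u$. Then $L-u$ and $\lk_uL$ have the same form as $L$, for the sets $\sigma$ and $\sigma\sm\varphi(u)$ respectively, and Lemma~\ref{lem:branch} applies.
\end{proof}

We need the weak $\varepsilon$-net theorem of Alon, Kalai, Matou\v{s}ek and Meshulam \cite{akmm02}, in the following form. There are constants $a_1,a_2>0$, depending only on $c$, with this property. Suppose a family of subsets of a finite set $X$ has a $(c-1)$-Leray nerve, and each member has at least $\varepsilon|X|$ elements. Then some set of at most $a_1\varepsilon^{-a_2}$ points meets every member.

\begin{theorem}
\label{thm:sublog}
For fixed $c\geq 3$ we have $e(n,n-c-1)=O(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
For a face $\sigma$ of a complex, let $X_\sigma$ be the set of facets containing it. Let $\kappa(N)$ be the largest collapsibility number of a $c$-reachable complex with at most $N$ facets. We have $\kappa(N)\leq N$, since a complex is the nerve of the sets $X_v$, and a nerve of sets of size at most $N$ has collapsibility number at most $N$ \cite{mt09}. We show that for large $N$,
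\begin{equation}
\label{eq:rec}
\kappa(N)\leq c+\kappa(\varepsilon N),\qquad\text{where }\varepsilon:=(\ln N)^{-1/(2a_2)}.
\end{equation}
This gives $\kappa(N)=O(\log N/\log\log N)$. The theorem then follows from Lemma~\ref{lem:reach}(3) and Theorem~\ref{thm:exact}.

Let $K$ be a nonvoid $c$-reachable complex on $V$ with at most $N$ facets. The nerve of the sets $X_\sigma$ with $|X_\sigma|\geq\varepsilon N$ is a pullback of $K$, so it is $(c-1)$-Leray. Hence some set $P$ of at most $a_1\sqrt{\ln N}$ facets meets all these sets. Let $\varphi(v)$ be the intersection of the members of $P$ that contain $v$, or $V$ if there are none. Then $K':=\varphi^*K$ is a $c$-reachable subcomplex of $K$ containing $P$.

The map $\varphi$ takes at most $2^{|P|}$ values, and elements with the same value lie in the same facets of $K'$. Restricting to one element for each value and using Lemma~\ref{lem:reach}, we see that $K'$ has at most $2^{c|P|}$ facets. For large $N$ this is at most $\varepsilon N$, so $\col(K')\leq\kappa(\varepsilon N)$.

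Take a sequence of $c$-collapses from $2^V$ to $K'$ and intersect each complex in it with $K$. This gives a chain from $K$ to $K'$. The step coming from $[\sigma,\tau]$ removes the faces $\sigma\cup\rho$ with $\rho\in L:=(\lk_\sigma K)|_{\tau\sm\sigma}$. Since $\sigma\notin K'$, it lies in no member of $P$, so $L$ has fewer than $\varepsilon N$ facets. Also $L$ is $c$-reachable, so $\col(L)\leq\kappa(\varepsilon N)$. Adding $\sigma$ to every interval in a collapsing sequence for $L$ carries out this step by $(c+\kappa(\varepsilon N))$-collapses. This proves \eqref{eq:rec}.
\end{proof}

\subsection{The obstruction is tight}
Let $e'(n,d)$ be the least $m$ with the following property. Every pure $d$-dimensional shellable complex $\Delta\neq S_{d,n}$ on $n$ vertices extends shellably, using $m$ new vertices, to a complex with a new face on the old vertices. To estimate it we need a Carath\'eodory-type lemma.

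\begin{lemma}
\label{lem:cara}
Let $K$ be $c$-reachable, and let $P$ be a nonempty set of facets such that every face with at most $c$ elements lies in a member of $P$. Then $K$ has at most $|P|^{c^2}$ facets.
\end{lemma}
\begin{proof}
Call an intersection of between $1$ and $c$ members of $P$ a \emph{basic face}. There are at most $|P|^c$ of them. We show that every facet $\tau$ is a union of basic faces. The lemma then follows from Lemmas~\ref{lem:pull} and~\ref{lem:reach}(3), since sending $\tau$ to the set of basic faces it contains injects the facets of $K$ into the facets of the pullback of $K$ to the set of basic faces.

Take the minimal multigraded free resolution over $\mathbb Q$ of the ideal generated by the monomials $\prod_{v\notin\rho}x_v$ with $\rho\in K$. By Hochster's formula \cite[Corollary 1.40]{ms05}, its degrees are squarefree, and its $i$th Betti number in degree $V\sm\rho$ is $\dim\widetilde H_{i-1}(\lk_\rho K)$. By Lemma~\ref{lem:reach} this vanishes for $i\geq c$.

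Setting all variables to $1$ gives an augmented chain complex $C$ of vector spaces in degrees $0,\dots,c-1$. Each basis element $b$ carries a face $\ell(b)\in K$, the complement of its multidegree. For $\rho\in K$, let $C^\rho$ be the span of the $b$ with $\rho\subseteq\ell(b)$. This is the part of the resolution of degree $V\sm\rho$, so it is an acyclic augmented subcomplex. In particular $C=C^\emptyset$ is acyclic, and $\partial b\in C^{\ell(b)}$.

Suppose that the facet $\tau$ is not a union of basic faces. Let $Q(b)$ be the set of elements of $\tau$ that lie in no basic face contained in $\ell(b)$. It is nonempty: otherwise $\tau\subseteq\ell(b)$, so $\tau=\ell(b)$ would be a union of basic faces. If $b'$ occurs in $\partial b$, then $Q(b')\subseteq Q(b)$. Put $\Sigma:=\skel_{c-1}2^\tau$. Simplices are acyclic, so by induction on degree there is an augmentation-preserving chain map $g\colon C\to C_*(\Sigma)$ with each $g(b)$ supported on $Q(b)$.

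For each nonempty $\beta\in\Sigma$ choose $p(\beta)\in P$ containing it. By acyclicity of the $C^\rho$, the same induction gives an augmentation-preserving chain map $h\colon C_*(\sd\Sigma)\to C$ on the barycentric subdivision, with
\[
h(\beta_0\subset\dots\subset\beta_j)\in C^{p(\beta_0)\cap\dots\cap p(\beta_j)}.
\]
As $j\leq c-1$, this intersection is a basic face containing $\beta_0$.

Let $f:=h\circ\sd\circ\, g$, where $\sd$ is the subdivision chain map. If $b'$ occurs in $f(b)$, then $\ell(b')$ contains a basic face that meets $Q(b)$, so $b'\neq b$. Thus $f$ has trace zero in every degree. But $C$ is acyclic and $f$ preserves the augmentation, so by the Hopf trace formula the alternating sum of these traces is $1$. This is a contradiction.
\end{proof}

The iteration below resembles the one used for teaching sets in \cite{mswy15}.

\begin{theorem}
\label{thm:first}
For fixed $c\geq 3$, every nonvoid $c$-reachable complex on $n$ elements has a free face of cardinality $O(\log\log n)$. Moreover, $e'(n,n-c-1)=\Theta(\log\log n)$.
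\end{theorem}
\begin{proof}
Let $K$ be $c$-reachable on at most $n$ elements, with $N\geq 2$ facets. Among the faces with at most $c$ elements, choose one lying in the fewest facets, say $\delta N$ of them. As $K$ is not a simplex, it has a minimal nonface $\mu$ with two distinct elements $u,v$. The faces $\mu\sm\{u\}$ and $\mu\sm\{v\}$ have fewer than $c$ elements and lie in no common facet. Hence $\delta\leq 1/2$.

Put $\lambda:=2c\ln(n+1)$, and choose $s:=\lfloor\lambda/\delta\rfloor$ facets independently and uniformly at random. The probability that some face with at most $c$ elements lies in none of them is at most $(n+1)^c\exp(-\delta s)<1$. So Lemma~\ref{lem:cara} gives $N\leq(\lambda/\delta)^{c^2}$. Consequently
\[
\delta N\leq N^{1-1/(2c^2)}\qquad\text{whenever }N\geq\lambda^{2c^2}.
\]

The link of the chosen face is $c$-reachable with $\delta N$ facets. Pass to it and repeat. Initially $N\leq n^c$, so after $O(\log\log n)$ rounds fewer than $\lambda^{2c^2}$ facets remain. After $O(\log\lambda)=O(\log\log n)$ further rounds, only one remains. The union of the chosen faces is then free, which proves the first statement.

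Now let $\Delta\neq S_{d,n}$ be shellable of codimension $c$, with vertex set $V$. Let $K$ be the nonvoid complex generated by the faces of $\Delta^\vee$ with at least $c$ elements. The other faces of $\Delta^\vee$ can be removed one by one, so $K$ is $c$-reachable. Take a free face $\sigma$ of $K$ of cardinality $O(\log\log n)$, and enlarge it within its facet, if necessary, to have at least $c$ elements. Then $\sigma$ is free in $\Delta^\vee$.

So $T:=V\sm\sigma$ contains a unique minimal nonface of $\Delta$, and $|T|\leq d+1$. Let $A$ be a set of $|\sigma|-c$ new vertices. After extending $\Delta$ to $\skel_d(\Delta*A)$, adding $T\cup A$ is a shelling step that creates the face $T$. This proves the upper bound on $e'$. The complexes in the proof of Theorem~\ref{thm:lower} give the lower bound, by Lemma~\ref{lem:stuck}.
\end{proof}

We do not know whether $e(n,n-c-1)$ itself has order $\log\log n$. Theorem~\ref{thm:first} cannot simply be iterated, because a collapse at a face with more than $c$ elements need not preserve $c$-reachability.

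\end{document}
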